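\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ldeg}{ldeg}
\DeclareMathOperator{\Div}{div}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Part}{\mathcal{P}}

\begin{document}

\title[A Short Proof of the Localization Formula]{A Short Proof of the
Localization Formula for Intersection Numbers on Products of Semi-stable Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolb's localization formula writes an intersection number of vertical divisors
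on the Gross--Schoen model of the $d$-th power of a semi-stable curve as a sum
over the cubes of the reduction complex. We derive it from a single identity:
intersecting a stratum with a vertical divisor amounts to taking the difference
of the multiplicities of the divisor at a new vertex and at the nearest old one.
No combinatorial Chow ring and no rewriting of monomials are needed, and the
reduction graph may have multiple edges. The resulting formula also shows that,
in a suitable basis, all intersection numbers on the cube are $0$ or $(-1)^d$.
From this we recover Kolb's tables for $d=2,3$ and the vanishing theorem
conjectured by Kolb and proved by Amini.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $S=\Spec R$ is the spectrum of a complete discrete valuation ring
with uniformizer $\pi$, whose residue field $k$ is algebraically closed. On a
proper regular strict semi-stable $S$-scheme of relative dimension $d\ge1$, any
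$d+1$ divisors supported in the special fibre have an intersection number
$\ldeg(D_0\cdots D_d)\in\IZ$. One would like to read this number off from the
way in which the components of the special fibre meet.

For a curve $X$ of this kind the answer is classical. Let $X_a$, $a\in V$, be
the components of the special fibre $X_s$, and fix a total order on $V$. Let $E$
be the set of double points, that is, of edges of the reduction graph. Each
$e\in E$ lies on two components, with indices $e(0)<e(1)$. For
$f,g\colon V\to\IZ$ the divisors $\sum f(a)X_a$ and $\sum g(a)X_a$ have
intersection number
\begin{equation}\label{curve}
 -\sum_{e\in E}\big(f(e(1))-f(e(0))\big)\big(g(e(1))-g(e(0))\big).
\end{equation}
Thus every edge contributes separately, and by the same rule.

In higher dimension we consider the Gross--Schoen desingularization $W$ of the
fibre product $X^d$ over $S$, which is recalled in Section~\ref{sec-desing}. The
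components $C_v$ of $W_s$ are indexed by $v\in V^d$. The part of a single edge
is played by the model $M$ obtained in the same way from the conic
$\bar L=\Proj R[x,y,z]/(xy-\pi z^2)$. This curve has one double point and two
components, so the components of $M_s$ are indexed by the cube $I^d$, where
$I=\{0<1\}$. Every $\gamma\in E^d$ defines an embedding
\[
 i_\gamma\colon I^d\to V^d,\qquad
 w\mapsto\big(\gamma_1(w_1),\dots,\gamma_d(w_d)\big),
\]
and a homomorphism of polynomial rings
$i_\gamma^*\colon\IZ[C_v\mid v\in V^d]\to\IZ[C_w\mid w\in I^d]$, which sends
$C_{i_\gamma(w)}$ to $C_w$ and all other variables to $0$. Our purpose is to
give a simple proof of the following localization formula.

\begin{thm}[{Kolb \cite[Theorem 1.1]{kolb}}]\label{main}
Every homogeneous polynomial $\alpha\in\IZ[C_v\mid v\in V^d]$ of degree $d+1$
satisfies
\[
 \ldeg_W(\alpha)=\sum_{\gamma\in E^d}\ldeg_M(i_\gamma^*\alpha).
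\]
\end{thm}

Kolb states this for classes in his combinatorial Chow ring. That ring is a
quotient of the polynomial ring, and both sides are evaluated on
representatives, so the statement above contains his. He assumes that the
reduction graph has no multiple edges, which will not be necessary here.

For $d=2$, and with a different desingularization, the formula goes back to
Zhang \cite[\S3]{zhang}. The proof in \cite{kolb} establishes three families of
relations among the $C_v$ and the functoriality of the ring which they define.
It then shows, by a nested induction, that every monomial can be rewritten in
terms of square-free ones. Amini \cite{amini} went on to prove a localization
theorem for the whole ring. His work uses this moving lemma as well, together
with a presentation of the graded pieces.

We compute the left-hand side directly. Give the $d$ coordinates the
\emph{weights} $\lambda_1,\dots,\lambda_d$, which are the numbers
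$1,2,4,\dots,2^{d-1}$ in any order, and measure distances in $I^d$ and in $V^d$
by
\[
 \delta(u,v)=\sum_{i:\ u_i\ne v_i}\lambda_i .
\]
A \emph{flag} is a sequence $(w_0,\dots,w_d)$ which lists, in any order, the
$d+1$ elements of a maximal chain for the product order on $I^d$. For $j\ge1$
let $w_j^*$ be the point among $w_0,\dots,w_{j-1}$ which is nearest to $w_j$. It
is unique by (D1) below. For $f_0,\dots,f_d\colon I^d\to\IZ$ put
\begin{equation}\label{Lambda}
 \Lambda(f_0,\dots,f_d)=\sum_{\text{flags}}f_0(w_0)\prod_{j=1}^d
 \big(f_j(w_j)-f_j(w_j^*)\big).
\end{equation}
For $f\colon V^d\to\IZ$ we write $D_f=\sum_v f(v)C_v$.

\begin{thm}\label{flag}
For all $f_0,\dots,f_d\colon V^d\to\IZ$ and each choice of the weights,
\[
 \ldeg_W(D_{f_0}\cdots D_{f_d})
 =\sum_{\gamma\in E^d}\Lambda(f_0\circ i_\gamma,\dots,f_d\circ i_\gamma).
\]
\end{thm}

For $d=1$ this is \eqref{curve}. Theorem~\ref{main} follows by applying it once
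to $X$ and once to $\bar L$. Theorem~\ref{flag} in turn is the $d$-fold iterate
of Lemma~\ref{key}, which intersects one divisor with one stratum.

Two ideas in that lemma are borrowed. Subtracting a linear function before
intersecting with a stratum is standard in toric and tropical geometry; see
\cite[Ch.~5]{toric} and \cite{ar,cartwright}. The divisors which we subtract are
those behind the second and third family of relations in \cite[\S4.2]{kolb}.
What we add is the nearest-point rule. It moves the divisor off all components
through the stratum at once, so that repeated factors never arise, and it is
the same rule in every cube.

It remains to find the numbers on $M$. Identify $I^d$ with the set of subsets of
$[d]=\{1,\dots,d\}$. The divisors $G_T=\sum_{w\supseteq T}C_w$, for
$T\subseteq[d]$, form a basis of the group of divisors supported in $M_s$. Call
a tuple $(T_0,\dots,T_d)$ of subsets of $[d]$ \emph{admissible} if
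\[
 \#\{j\mid T_j\subseteq B\}\le|B|\qquad\text{for every }B\subsetneq[d].
\]

\begin{thm}\label{cube}
The number $\ldeg_M(G_{T_0}\cdots G_{T_d})$ equals $(-1)^d$ if
$(T_0,\dots,T_d)$ is admissible, and $0$ otherwise.
\end{thm}

Admissibility is a transposed form of Postnikov's dragon marriage condition.
Both the basis and the shape of the answer are modelled on his formula
\cite[Theorem 9.3]{postnikov} and on its versions for Chow rings of matroids
\cite{bes,larson}, although we use none of these results. For monomials in the
$C_w$, a formula in terms of binomial coefficients is due to Amini \cite{amini}.
From Theorem~\ref{cube} we recover Kolb's tables for $d=2$ and $d=3$, and his
vanishing conjecture, which was first proved in \cite{amini}.

Sections \ref{sec-curves} and \ref{sec-desing} fix notation and reprove the
known description of $W$, which the statement of Theorem~\ref{main} presupposes.
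The proof of the theorem occupies Sections \ref{sec-key} and \ref{sec-degree}.
The remaining subsections contain the applications.

\section{Semi-stable Curves and their Cubes}\label{sec-curves}

An integral, flat, separated $S$-scheme of finite type is \emph{regular strict
semi-stable} if it is regular, its generic fibre is smooth, and its special
fibre is a reduced divisor with strict normal crossings; compare
\cite[2.16]{dejong}. Let $X$ be a proper curve of this kind. Since $R$ is
complete, $X_s$ is connected. If $E=\emptyset$, then $W=X^d$ is smooth and the
only component of $W_s$ is the principal divisor $\Div(\pi)$. Both sides in
Theorems \ref{main} and \ref{flag} are then zero. From now on we assume
$E\neq\emptyset$, so that every component contains a double point.

The local model of $X$ is $L=\Spec R[x,y]/(xy-\pi)$, with components
$L_0=\{x=0\}$ and $L_1=\{y=0\}$. We use this standard fact in the following
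form.
\begin{itemize}
\item[(L)] For every closed point $p\in X_s$ there are an edge $e\in E$, an open
neighbourhood $U$ of $p$ and an \'etale $S$-morphism $U\to L$ under which $x$
and $y$ become equations of $X_{e(0)}\cap U$ and $X_{e(1)}\cap U$. If $p$ is a
double point, we may take $e=p$.
\end{itemize}
Indeed, at a double point choose equations $x,y$ of the two branches with
$xy=\pi$. They generate the maximal ideal and so induce an isomorphism of
completed local rings. At a smooth point let $e$ be any double point of the
component through $p$, and let $t$ be an \'etale coordinate vanishing at $p$.
Take for $x,y$ the functions $1+t$ and $\pi/(1+t)$ in the appropriate order.

\begin{defn}
A \emph{cube} of $V^d$ is a subset $i_\gamma(I^d)$ with $\gamma\in E^d$. A
\emph{simplex} is the image under some $i_\gamma$ of a non-empty chain in $I^d$.
\end{defn}

Every one-point subset of $V^d$ is a simplex. The maps $i_\gamma$ preserve the
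product order, the lexicographic order and the distance $\delta$. We need two
properties of this distance.
\begin{itemize}
\item[(D1)] Let $u\ne u'$ and $w$ lie in one cube, and let $i$ be the heaviest
coordinate in which $u$ and $u'$ differ. Then $w$ is strictly nearer to that one
of $u,u'$ with which it agrees in the coordinate $i$.
\item[(D2)] Every simplex has an increasing isometric embedding into the real
line.
\end{itemize}
The first holds because each weight exceeds the sum of all smaller ones. For the
second, restrict the function $w\mapsto\sum_i\lambda_iw_i$ to a chain in $I^d$.

\section{The Desingularized Product}\label{sec-desing}

The components of the special fibre of $X^d$ are the products
$X_v=X_{v_1}\times\dots\times X_{v_d}$ with $v\in V^d$. The proper $S$-scheme
$W$ is obtained by blowing up their strict transforms one after the other, in
lexicographic order. These blow-ups are isomorphisms over the smooth locus of
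$X^d\to S$. At every stage we write $C_v$ for the reduced closure of the generic
point of $X_v$. Let $p_i\colon W\to X$ be the $i$-th projection. For
$\emptyset\ne\sigma\subseteq V^d$ the \emph{stratum} $Z_\sigma$ is the
scheme-theoretic intersection $\bigcap_{v\in\sigma}C_v$ in $W$.

The following description is known from the work of Gross and Schoen \cite{gs},
Hartl \cite{hartl} and Kolb. We include a proof for completeness. The charts are
those of \cite[\S3.2]{kolb}, written with one more variable.

\begin{prop}\label{model}
\mbox{}
\begin{enumerate}[(i)]
\item The scheme $W$ is regular, and $\Div(\pi)=\sum_{v\in V^d}C_v$ has strict
normal crossings.
\item For $a\in V$ we have $p_i^*X_a=\sum_{v:\,v_i=a}C_v$.
\item The stratum $Z_\sigma$ is empty unless $\sigma$ is a simplex.
\item If $\sigma$ is a simplex with $d+1$ elements, then $Z_\sigma$ consists of
one reduced point for each $\gamma\in E^d$ with
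$\sigma\subseteq i_\gamma(I^d)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first carry out the blow-ups for $L^d$. Let $c=(c_0<\dots<c_l)$ be a chain in
$I^d$ such that $c_j$ has exactly $j$ entries equal to $1$. Let $A$ be the set
of coordinates in which $c_l$ is $0$, and put
\[
 Y(c)=\Spec\frac{R[t_0,\dots,t_{l-1},z,\ x_i,y_i\ (i\in A)]}
 {\big(t_0\cdots t_{l-1}z-\pi,\ \ x_iy_i-z\ (i\in A)\big)} .
\]
For $l=0$ this is $L^d$. Adjoining pairs $x_i,y_i$ with $x_iy_i=z$ to a domain
in which $z\ne0$ gives a free module over it, which becomes a Laurent polynomial
ring when $z$ is inverted. Hence $Y(c)$ and its subschemes $\{t_j=0\}$ are
integral. We label the components of $Y(c)_s$ as follows. For $j<l$ the
component $\{t_j=0\}$ has the label $c_j$. For $v\ge c_l$ the label $v$ belongs
to the component given by
\[
 z=0,\qquad x_i=0\ \ (i\in A,\ v_i=0),\qquad y_i=0\ \ (i\in A,\ v_i=1).
\]

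For $l<d$ the component $c_l$ has the ideal $(x_i\mid i\in A)$. Its blow-up has
one chart for each $m\in A$, obtained by adjoining the functions $x_i/x_m$. On
this chart put
\[
 t_l=x_m,\qquad z'=y_m,\qquad x_i'=x_i/x_m\quad(i\in A\setminus\{m\}).
\]
Then $z=t_lz'$ and $x_i'y_i=z'$. So the chart is a closed subscheme of $Y(c')$,
where $c'$ extends $c$ by the vector obtained from $c_l$ by raising its $m$-th
entry. Both schemes have the same torus as generic fibre and $Y(c')$ is
integral, so they are equal. The morphism $Y(c')\to Y(c)$ is an isomorphism
where $x_m$ is invertible, and also where all $y_i$, $i\in A$, are invertible.
These two open sets together contain all generic points of $Y(c')_s$, and
comparing the equations there shows that the labels are preserved. Inductively,
the component with label $v$ is therefore the trace of $C_v$.

The lexicographic order refines the product order. Thus, once a chart $Y(c)$ has
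appeared, the first centre which meets it is $C_{c_l}$. For $l<d$ the chart is
then replaced by the $Y(c')$. For $l=d$ the centre is the Cartier divisor
$\{z=0\}$ and nothing changes. Writing $t_d=z$, we find that the final scheme
$W_L$ is covered by the charts
\[
 Y(c)=\Spec R[t_0,\dots,t_d]/(t_0\cdots t_d-\pi),
\]
one for each maximal chain $c$. The only components meeting $Y(c)$ are the
$C_{c_j}=\{t_j=0\}$. This proves (i), (iii) and (iv) for $L$.

For general $X$, the special fibre of $X^d$ is covered by products
$U=U_1\times_S\dots\times_S U_d$ of open sets as in (L). Each comes with a tuple
$\gamma\in E^d$ and an \'etale map $U\to L^d$. The preimage of the component
$L_w$ is $X_{i_\gamma(w)}\cap U$, and no other component meets $U$. Blow-ups and
reduced closures commute with \'etale base change, and $i_\gamma$ preserves the
lexicographic order. So the part of $W$ over $U$ is $U\times_{L^d}W_L$, which
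gives (i) and (iii).

A simplex $\sigma$ with $d+1$ elements takes two values in each coordinate.
Hence $Z_\sigma$ lies over those points $\gamma\in E^d\subseteq X^d$ for which
$\sigma\subseteq i_\gamma(I^d)$. The fibre of $W$ over such a point is the fibre
of $W_L$ over the origin, and (iv) follows. Finally, the effective divisors
$p_i^*X_a$, $a\in V$, add up to $\Div(\pi)=\sum_vC_v$, and $p_i^*X_{v_i}$
contains $C_v$. This proves (ii).
\end{proof}

\section{Intersection Numbers on the Product Model}

\subsection{Intersection with Cartier Divisors}

We use the following facts from \cite[Ch.~2 and \S20.1]{fulton}. A Cartier
divisor $D$ on $W$ acts on the Chow group of $W_s$ through the first Chern class
of $\Oo(D)$, additively in $D$. Let $Z\subseteq W_s$ be a reduced closed
subscheme of pure dimension. Then $D\cdot[Z]=0$ if $\Oo(D)|_Z$ is trivial, and
$D\cdot[Z]=[D\cap Z]$ if $D$ is effective and contains no component of $Z$. For
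divisors supported in $W_s$, the number
\[
 \ldeg_W(D_0\cdots D_d)=\deg\big(D_d\cdots D_1\cdot[D_0]\big)
\]
is symmetric and multilinear. By Proposition~\ref{model}(i) we have in
particular
\begin{equation}\label{transversal}
 C_w\cdot[Z_\sigma]=[Z_{\sigma\cup\{w\}}]\qquad\text{for }w\notin\sigma .
\end{equation}

\subsection{The Nearest-Point Rule}\label{sec-key}

If $\sigma$ and $\sigma\cup\{w\}$ are simplices, we denote by $r_\sigma(w)$ the
point of $\sigma$ nearest to $w$. It is unique by (D1).

\begin{lem}\label{key}
For every simplex $\sigma$ and every $f\colon V^d\to\IZ$ we have
\[
 D_f\cdot[Z_\sigma]=\sum_w\big(f(w)-f(r_\sigma(w))\big)\,[Z_{\sigma\cup\{w\}}],
\]
where $w$ runs through the points outside $\sigma$ for which $\sigma\cup\{w\}$
is a simplex.
\end{lem}

\begin{proof}
Write $\sigma=\{u_0<\dots<u_l\}$. For $1\le j\le l$ let $i$ be the heaviest
coordinate in which $u_{j-1}$ and $u_j$ differ, and let $a$ and $b$ be their
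respective entries there. Let $g_j$ be the indicator function of
$\{w\in V^d\mid w_i=b\}$. Then $D_{g_j}=p_i^*X_b$ by
Proposition~\ref{model}(ii). Since $p_i$ maps $Z_\sigma$ into the finite scheme
$X_a\cap X_b$, the line bundle $\Oo(D_{g_j})$ is trivial on $Z_\sigma$. Constant
functions give multiples of $\Div(\pi)$. So the function
\[
 g=f(u_0)+\sum_{j=1}^l\big(f(u_j)-f(u_{j-1})\big)\,g_j
\]
satisfies $D_g\cdot[Z_\sigma]=0$.

Suppose that $\sigma\cup\{w\}$ is a simplex, where $w\in\sigma$ is allowed, and
let $r_\sigma(w)=u_m$. By (D1), $g_j(w)=1$ if and only if $w$ is nearer to $u_j$
than to $u_{j-1}$. By (D2), this happens if and only if $j\le m$. The sum
telescopes and gives $g(w)=f(r_\sigma(w))$.

In particular $f-g$ vanishes on $\sigma$. By \eqref{transversal} we get
\[
 D_f\cdot[Z_\sigma]=D_{f-g}\cdot[Z_\sigma]
 =\sum_{w\notin\sigma}\big(f(w)-g(w)\big)[Z_{\sigma\cup\{w\}}],
\]
and by Proposition~\ref{model}(iii) only simplices contribute.
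\end{proof}

\subsection{Localization of the Degree}\label{sec-degree}

\begin{proof}[Proof of Theorem \ref{flag}]
Start from $[D_{f_0}]=\sum_vf_0(v)[Z_{\{v\}}]$ and apply Lemma~\ref{key} to
$f_1,\dots,f_d$ in turn. This gives
\[
 D_{f_d}\cdots D_{f_1}\cdot[D_{f_0}]
 =\sum f_0(v_0)\prod_{j=1}^d\big(f_j(v_j)-f_j(v_j^*)\big)\,
 [Z_{\{v_0,\dots,v_d\}}].
\]
The sum is over all sequences $(v_0,\dots,v_d)$ of distinct points which form a
simplex, and $v_j^*$ is the point among $v_0,\dots,v_{j-1}$ nearest to $v_j$. By
Proposition~\ref{model}(iv), the degree of $[Z_{\{v_0,\dots,v_d\}}]$ is the
number of $\gamma$ for which the sequence is the image of a flag under
$i_\gamma$. Since $i_\gamma$ is an isometric embedding, taking degrees yields
the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By linearity we may assume $\alpha=D_{f_0}\cdots D_{f_d}$. Then
$i_\gamma^*\alpha=D_{f_0\circ i_\gamma}\cdots D_{f_d\circ i_\gamma}$. The curve
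$\bar L$ has a single edge, so Theorem~\ref{flag} for $\bar L$ reads
\[
 \ldeg_M(i_\gamma^*\alpha)=\Lambda(f_0\circ i_\gamma,\dots,f_d\circ i_\gamma).
\]
By Theorem~\ref{flag} for $X$, the sum of these numbers over $\gamma\in E^d$ is
$\ldeg_W(\alpha)$.
\end{proof}

\subsection{Explicit Calculations on the Cube}

From here on we work on $M$ and regard the points of $I^d$ as subsets of $[d]$.

\begin{proof}[Proof of Theorem \ref{cube}]
We have to evaluate \eqref{Lambda} when $f_j$ is the indicator function of
$\{w\mid w\supseteq T_j\}$. By Theorem~\ref{flag} the result depends neither on
the order of the $T_j$ nor on the choice of the weights.

Suppose that the tuple is not admissible. After reordering, there is a set
$B\subsetneq[d]$ with $b$ elements which contains $T_1,\dots,T_{b+1}$. Give the
coordinates in $B$ the largest weights. In any flag, the $b+2$ sets
$w_0\cap B,\dots,w_{b+1}\cap B$ are pairwise comparable, so two of them
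coincide. Thus some $w_j$ with $1\le j\le b+1$ agrees on $B$ with an earlier
point. By the choice of the weights it then agrees on $B$ with $w_j^*$, and
$f_j(w_j)=f_j(w_j^*)$. Every term of \eqref{Lambda} is therefore zero.

Now let the tuple be admissible, and consider a flag whose term is not zero.
Then $T_0\subseteq w_0$. There are exactly $|w_0|$ indices $j$ with
$w_j\subsetneq w_0$. For each of them $w_j^*\subseteq w_0$ by (D2), so
$f_j(w_j)\ne f_j(w_j^*)$ forces $T_j\subseteq w_0$. Hence $w_0$ contains at
least $|w_0|+1$ members of the tuple, and admissibility gives $w_0=[d]$.
Consequently the sum does not change if $T_0$ is replaced by $[d]$. The new
tuple is again admissible, so by symmetry we may replace every $T_j$ by $[d]$.

In this last case a flag contributes if and only if $w_0=[d]$ and $w_j^*=[d]$
for all $j\ge1$, and its contribution is $(-1)^d$. By (D2) the second condition
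says that $\emptyset=w_1\subsetneq\dots\subsetneq w_d$ and that each $w_j$ with
$j\ge2$ is nearer to $[d]$ than to $w_{j-1}$. By (D1) this means that $w_j$
arises from $w_{j-1}$ by adding the heaviest missing coordinate. There is
exactly one such flag.
\end{proof}

The calculations in \cite{kolb} are expressed in terms of the divisors
$F_v=\sum_w(-1)^{|v\cap w|}C_w$. The binomial theorem gives
$F_v=\sum_{T\subseteq v}(-2)^{|T|}G_T$, and we obtain their intersection numbers
in all dimensions.

\begin{cor}\label{fourier}
For $v_0,\dots,v_d\subseteq[d]$ we have
\[
 \ldeg_M(F_{v_0}\cdots F_{v_d})=(-1)^d\sum(-2)^{|T_0|+\dots+|T_d|},
\]
the sum being taken over all admissible tuples with $T_j\subseteq v_j$. This
number vanishes unless $(v_0,\dots,v_d)$ is admissible and $\sum_j|v_j|$ is
even.
\end{cor}

\begin{proof}
The formula follows from Theorem~\ref{cube}. Enlarging the sets preserves
admissibility, so the sum is empty if $(v_0,\dots,v_d)$ is not admissible. For
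the parity we use the same symmetry as \cite[\S4.5]{kolb}. The isometry
$w\mapsto[d]\setminus w$ permutes the flags and therefore preserves $\Lambda$,
while it multiplies the function $w\mapsto(-1)^{|v\cap w|}$ by $(-1)^{|v|}$.
\end{proof}

\subsection{The Cases \texorpdfstring{$d=2$ and $d=3$}{d=2 and d=3}}

Put $N_i=\{j\mid i\in v_j\}\subseteq\{0,\dots,d\}$. We write $n_i=|N_i|$,
$n_{12}=|N_1\cap N_2|$ and so on, and $h_i=\lfloor n_i/2\rfloor$. Choosing
subsets $T_j\subseteq v_j$ is the same as choosing the subsets
$J_i=\{j\mid i\in T_j\}$ of $N_i$. Admissibility then becomes
\begin{equation}\label{dragon}
 \Big|\bigcup_{i\in A}J_i\Big|\ge|A|+1\qquad
 \text{for all }\emptyset\ne A\subseteq[d].
\end{equation}
The conditions with $|A|\le2$ say that all $J_i$ have at least two elements and
that no two of them are the same two-element set. Note also that
\[
 \sum_{J\subseteq N_i,\ |J|\ge2}(-2)^{|J|}=(-1)^{n_i}-1+2n_i=4h_i .
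\]

\begin{cor}[{Kolb \cite[\S4.6]{kolb}}]
For $d=2$ the number $\ldeg_M(F_{v_0}F_{v_1}F_{v_2})$ is $16$ if
$\{v_0,v_1,v_2\}=\{10,01,11\}$, it is $-32$ if $v_0=v_1=v_2=11$, and it is $0$
in all other cases. For $d=3$ the non-zero numbers
$\ldeg_M(F_{v_0}\cdots F_{v_3})$ are, up to permutations of the factors and of
the coordinates, those in the first eight rows of the table below.
\end{cor}

\begin{proof}
For $d=2$, Corollary~\ref{fourier} gives the value
$16\big(h_1h_2-\binom{n_{12}}2\big)$. This is zero if $n_1\le1$ or $n_2\le1$.
Otherwise $h_1h_2=1$, and $n_{12}=1,2,3$ gives $16,0,-32$ respectively.

Let $d=3$. By inclusion and exclusion, the sum of $(-2)^{|J_1|+|J_2|+|J_3|}$
over the triples which satisfy \eqref{dragon} for $|A|\le2$ is $64Q$, where
\[
 Q=h_1h_2h_3-\binom{n_{12}}2h_3-\binom{n_{13}}2h_2-\binom{n_{23}}2h_1
 +2\binom{n_{123}}2 .
\]
The union of such a triple misses at most one index $j\in\{0,1,2,3\}$, and
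\eqref{dragon} holds if and only if it misses none. Let $Q_j$ be the expression
$Q$ formed from the sets $N_i\setminus\{j\}$. Then
\[
 \ldeg_M(F_{v_0}\cdots F_{v_3})=-64\,(Q-Q_0-Q_1-Q_2-Q_3).
\]
By Corollary~\ref{fourier} we may assume that $(N_1,N_2,N_3)$ itself satisfies
\eqref{dragon} and that $n_1+n_2+n_3$ is even. Up to order, the sizes are then
$(2,2,2)$, $(2,2,4)$, $(2,3,3)$, $(2,4,4)$, $(3,3,4)$ or $(4,4,4)$. They admit
$2,2,4,1,2,1$ configurations up to symmetry, and the table lists all twelve.
\[
\begin{array}{c|c|r|c|r}
 v_0,v_1,v_2,v_3 & N_1,N_2,N_3 & Q & Q_0,Q_1,Q_2,Q_3 & \ldeg_M\\ \hline
 100,010,001,111 & 03,\ 13,\ 23       & 1   & 0,0,0,0     & -64\\
 100,010,101,011 & 02,\ 13,\ 23       & 1   & 0,0,0,0     & -64\\
 100,110,101,111 & 0123,\ 13,\ 23     & 0   & -1,0,0,0    & -64\\
 100,011,011,111 & 03,\ 123,\ 123     & -2  & 0,0,0,0     & 128\\
 100,111,111,111 & 0123,\ 123,\ 123   & -4  & -2,0,0,0    & 128\\
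 110,110,101,011 & 012,\ 013,\ 23     & 0   & 1,1,0,0     & 128\\
 110,101,111,111 & 0123,\ 023,\ 123   & -4  & -2,-2,-1,-1 & -128\\
 111,111,111,111 & 0123,\ 0123,\ 0123 & -16 & -2,-2,-2,-2 & 512\\ \hline
 101,101,011,011 & 01,\ 23,\ 0123     & 0   & 0,0,0,0     & 0\\
 111,111,010,001 & 01,\ 012,\ 013     & 0   & 0,0,0,0     & 0\\
 111,011,110,001 & 02,\ 012,\ 013     & -1  & 0,0,0,-1    & 0\\
 111,111,011,011 & 01,\ 0123,\ 0123   & -4  & 0,0,-2,-2   & 0
\end{array}
\]
\end{proof}

\subsection{The Vanishing Theorem}

For a partition $\Part$ of $[d]$ and a subset $v\subseteq[d]$, let
$\alpha(\Part,v)$ be the number of blocks of $\Part$ which meet $v$. The
following statement was conjectured in \cite{kolb}, and it is the hypothesis
under which the analytic formula of \cite{kolb2} was obtained.

\begin{cor}[Amini \cite{amini}]
If $\sum_{j=0}^d\alpha(\Part,v_j)<d+|\Part|$, then
$\ldeg_M(F_{v_0}\cdots F_{v_d})=0$.
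\end{cor}

\begin{proof}
Form the bipartite graph in which an index $j\in\{0,\dots,d\}$ is joined to the
blocks which meet $v_j$. It has $d+1+|\Part|$ vertices and fewer than
$d+|\Part|$ edges, so it is disconnected. Suppose that the intersection number
is not zero. Then $(v_0,\dots,v_d)$ is admissible by Corollary~\ref{fourier}. In
particular no $v_j$ is empty, so every connected component contains a block. Let
$B$ be the union of the blocks in one component. Both $B$ and $[d]\setminus B$
are proper subsets of $[d]$, and each $v_j$ lies in one of them. Admissibility
now gives $d+1\le|B|+(d-|B|)$, a contradiction.
\end{proof}

\end{document}
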